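\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[A factor without disjoint homotopies]{A manifold factor without the disjoint homotopies property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n\geq4$ we construct a cell-like image $X$ of the $n$-sphere such that $X\times\R$ is homeomorphic to $S^{n}\times\R$, although $X$ contains two path homotopies that cannot be approximated by disjoint ones. Thus the disjoint homotopies property does not characterize codimension one manifold factors.
\end{abstract}
\maketitle

\section{Introduction}

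A space that is not a manifold may become one when it is multiplied by a line. The classical example is Bing's dogbone space, whose product with $\R$ is $\R^{4}$ \cite{Bi}. A space $X$ for which $X\times\R$ is a manifold is called a \emph{codimension one manifold factor}. If $X$ is a finite-dimensional cell-like image of an $n$-manifold and $n\geq4$, then by a theorem of Edwards $X$ is such a factor exactly when $X\times\R$ has the disjoint disks property. One would like a test that can be carried out in $X$ itself.

Daverman showed that it suffices to be able to separate arcs from disks in $X$ \cite{Da1}, but that condition is not necessary. Halverson \cite{Ha1} showed that a weaker condition suffices: any two moving paths in $X$ can be adjusted so that they are disjoint at each instant. This is the \emph{disjoint homotopies property}. It holds even for some of the `ghastly' spaces, which contain no embedded disks \cite{DW}, \cite{Ha2}, and it detects nearly all of the factors surveyed in \cite{HR2}. Daverman and Halverson \cite{DH1} obtained a necessary and sufficient condition by replacing homotopies with concordances; see \cite{HR1} for an equivalent formulation. That left the following question, which is recorded as open in \cite[\S5.3]{HR2}.

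\begin{quotation}
\emph{Does every codimension one manifold factor of dimension at least four have the disjoint homotopies property?}
\end{quotation}

\noindent We show that the answer is negative in every such dimension.

\begin{theorem}\label{main}
For each $n\geq4$ there is a cell-like map of $S^{n}$ onto an $n$-dimensional ANR $X$ such that $X\times\R$ is homeomorphic to $S^{n}\times\R$ and $X$ does not have the disjoint homotopies property.
\end{theorem}

The space $X$ is an inverse limit of $n$-spheres. As in the construction of Daverman and Walsh \cite{DW}, we arrange that a path cannot move appreciably without crossing a wild Cantor set, and we spread neighborhoods of that Cantor set over a much larger region. If two paths are near each other, the first one to move is then forced to pass much nearer to the other.

To repeat this at every scale, the close passage must occur during the same time interval as the motion that causes it. The main step secures this by means of a small knot, which forces a singular disk to contain certain essential closed curves. For a homotopy, the disk bounded by such a curve stays within the time interval spanned by the curve. For a general disk in $X\times\R$ it need not, and we use that freedom to obtain the disjoint disks property.

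\section{Definitions and Background}

Fix $n\geq4$. Let $M$ be the unit sphere in $\R^{n+1}$, with its geodesic metric $d$ and its standard PL structure. Open metric balls are written $B(y,\eta)$, and $M\times\R$ has the maximum metric. Let $I=[0,1]$, and let $D=D_{1}\sqcup D_{2}$ be the disjoint union of two $2$-disks.

\subsection{Cell-like maps and general position}

A nonempty compact subset of a manifold is \emph{cell-like} if it contracts in each of its neighborhoods. A proper map is \emph{cell-like} if all of its point preimages are.

A metric space has the \emph{disjoint disks property} if every map of $D$ into it can be approximated by maps under which $D_{1}$ and $D_{2}$ have disjoint images. It has the \emph{disjoint homotopies property} if any two maps $f,g$ of $Q=I\times I$ into it can be approximated by maps $f',g'$ with
\[
f'(I\times\{t\})\cap g'(I\times\{t\})=\varnothing\qquad\text{for all }t\in I.
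\]

We use two standard results. For the first, see \cite{La} or \cite{Da2}. The second is due to Edwards \cite{Ed}; proofs appear in \cite{Da2} and, for dimension five, in \cite{DH2}.

\begin{theorem}\label{celllike}
Let $\pi:M\to X$ be a cell-like map onto a finite-dimensional metric space. Then $X$ is an $n$-dimensional ANR, and every map of a finite complex into $X$ can be approximated by maps that factor through $\pi$.
\end{theorem}

\begin{theorem}[Edwards]\label{edwards}
A cell-like map from a boundaryless manifold of dimension at least five onto a finite-dimensional ANR with the disjoint disks property can be approximated by homeomorphisms.
\end{theorem}

Call $(e,h):D\to M\times\R$ \emph{generic} if it is a PL embedding, $e$ is finite-to-one, and only finitely many points of $M$ have more than one preimage under $e$. Since $n\geq4$, generic maps are dense.

\subsection{Paths in a rectangle}

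We regard the second coordinate of $Q$ as time, and call $\{0\}\times I$ the \emph{left edge}. For a closed interval $J\subseteq I$, possibly a point, let $Q_{J}=I\times J$. A path in $Q_{J}$ is \emph{vertical} if it joins the bottom of $Q_{J}$ to the top, and \emph{horizontal} if it joins $\{0\}\times J$ to $\{1\}\times J$. We need three elementary facts.

\begin{enumerate}
\item[(R1)] Every horizontal path meets every vertical path.

\item[(R2)] If a compact set $F\subseteq Q_{J}$ meets every horizontal path, then each neighborhood of $F$ contains a vertical path.

\item[(R3)] If a map defined on an open subset of $Q_{J}$ is not null-homotopic on some loop, then it is not null-homotopic on some polygonal simple closed curve in that subset. Such a curve bounds a disk in $Q_{J}$.
\end{enumerate}

\subsection{Extending maps off a Cantor set}

Our wild Cantor sets are supplied by a special case of Dranishnikov's version of the Eilenberg--Borsuk theorem \cite{Dr}. We include a proof.

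\begin{lemma}\label{extension}
Let $A\subseteq M$ be closed and let $\rho:A\to Y$ be a map to a connected CW complex. There are a $\pi_{1}$-injective map $\iota:Y\to Y'$ and a totally disconnected compact set $Z\subseteq M-A$ such that $\iota\rho$ extends over $M-Z$. We may choose $Z$ to miss a given finite set.
\end{lemma}

\begin{proof}
For the last assertion, add the finite set to $A$ and extend $\rho$ arbitrarily. Every group embeds in an acyclic group \cite{BDH}, so there is a $\pi_{1}$-injective map $\iota$ from $Y$ to a connected acyclic complex $Y'$. The suspension $\Sigma Y'$ is contractible. Choose a sequence of pairs $(C_{k}^{+},C_{k}^{-})$, $k\geq0$, of disjoint closed subsets of $M$ such that any two distinct points lie in the two members of some pair.

Put $A_{0}=A$, and suppose that $\iota\rho$ has been extended over a closed set $A_{k}$. View this extension as a map to the equator of $\Sigma Y'$. Extend it over $C_{k}^{+}$ into the upper cone, over $C_{k}^{-}$ into the lower cone, and then over $M$. The preimages of the two poles have open neighborhoods $N^{+}$ and $N^{-}$ with disjoint closures, such that $\overline{N^{\pm}}$ misses $A_{k}\cup C_{k}^{\mp}$. Put $A_{k+1}=M-(N^{+}\cup N^{-})$. Projecting away from the poles extends our map to $A_{k+1}\to Y'$.

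Now $A_{k}\subseteq\inte A_{k+1}$, and no component of $M-\inte A_{k+1}$ meets both $C_{k}^{+}$ and $C_{k}^{-}$. Take $Z=M-\bigcup_{k}\inte A_{k}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first describe a way in which two homotopies in $M$ can be forced to pass near one another. Next we build maps $M\to M$ that sharpen such an encounter. Proposition \ref{step} shows that these maps can be chosen to keep a given pair of disks in $M\times\R$ a definite distance apart. The theorem follows by iteration.

\subsection{Markers, sites and collisions}

A \emph{marker} is a pair $(K,\rho)$, where $K\subseteq M$ is compact and $\rho$ maps $M-\inte K$ to a connected CW complex. We call $K$ its \emph{support}. A loop $\gamma$ is \emph{essential} for the marker if it lies in $M-K$ and $\rho\gamma$ is not null-homotopic. For a map $f:Q\to M$ and a closed interval $J\subseteq I$, we say that
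\begin{itemize}
\item $f$ \emph{sweeps} $(K,\rho)$ \emph{during} $J$ if it carries some loop in $Q_{J}$ to an essential loop, and
\item $f$ \emph{occupies} a set $A$ \emph{during} $J$ if it carries some vertical path in $Q_{J}$ into $A$.
\end{itemize}
If $f$ sweeps $(K,\rho)$ during $J$, then $f(Q_{J})$ meets $K$ and $J$ is not a point. If $f$ occupies $A$ during $J$, it does so during each subinterval of $J$.

A \emph{site} is a triple $(K,\rho,U)$ consisting of a marker and a connected open set $U\supseteq K$. Two maps $f,g:Q\to M$ \emph{collide} at this site if, during some interval $J$, one of them sweeps $(K,\rho)$ and the other occupies $U$. In that case
\begin{equation}\label{near}
f(s,t),\ g(s',t)\in U\qquad\text{for some }s,s',t\in I.
\end{equation}

\begin{lemma}\label{both}
Let $(K,\rho,U)$ be a site. If $f$ sweeps $(K,\rho)$ during $J$, then during some subinterval of $J$ it both sweeps $(K,\rho)$ and occupies $U$.
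\end{lemma}

\begin{proof}
By (R3) there is a PL disk $\Delta\subseteq Q_{J}$ with $f|\partial\Delta$ essential. Choose a compact PL surface neighborhood of $\Delta\cap f^{-1}(K)$ in $\inte\Delta\cap f^{-1}(U)$, and fill in its holes. This gives disjoint disks whose interiors cover $\Delta\cap f^{-1}(K)$ and whose boundaries lie in $f^{-1}(U-K)$. Since $\rho f$ is defined on the rest of $\Delta$, one of these boundaries has essential image. Take the time interval spanned by that curve.
\end{proof}

The next lemma says that a moving path which sweeps nothing must linger somewhere.

\begin{lemma}\label{linger}
Let $A\subseteq W\subseteq M$ with $A$ compact and $W$ open, and let $\eta>0$. There are a finite family $\mathcal{K}$ of markers supported in $W$ and a finite set $P\subseteq W$ with the following property. Suppose that $f$ carries the left edge outside $W$, occupies $A$ during $J$, and sweeps no member of $\mathcal{K}$ during $J$. Then $f$ occupies $B(y,\eta)$ during $J$ for some $y\in P$.
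\end{lemma}

\begin{proof}
Assume $A\neq\varnothing$. Choose $\varepsilon>0$ so that $W$ contains the closed $2(n+1)\varepsilon$-neighborhood of $A$, and an integer $k_{0}>1/\varepsilon$. Let $r=d(\cdot,A)$, let $u$ be one of the coordinate functions of $\R^{n+1}$, and put $\psi=(r,u):M\to\R^{2}$. For $|k|\leq k_{0}$ let $z_{k}=(\varepsilon/2,k\varepsilon)$. Let $K_{k}$ be the preimage under $\psi$ of the closed disk of radius $\varepsilon/4$ about $z_{k}$, and put
\[
\rho_{k}=\frac{\psi-z_{k}}{|\psi-z_{k}|},\qquad
A_{k}=\{r\leq2\varepsilon,\ |u-k\varepsilon|\leq3\varepsilon\}.
\]

\begin{claim}
If $f$ carries the left edge into $\{r>2\varepsilon\}$, occupies $A$ during $J$, and sweeps no $(K_{k},\rho_{k})$ during $J$, then it occupies some $A_{k}$ during $J$.
\end{claim}

Suppose not. Fix a vertical path $\omega$ in $Q_{J}$ with $f\omega\subseteq A$, and call a path in $Q_{J}$ from the left edge to $\omega$ a \emph{rung}. Since $A_{k}$ is a neighborhood of
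\[
A_{k}'=\{r\leq\varepsilon,\ |u-k\varepsilon|\leq2\varepsilon\},
\]
(R2) and (R1) provide a rung $\gamma_{k}$ with $f\gamma_{k}$ disjoint from $A_{k}'$.

For a rung $\gamma$ with $f\gamma$ disjoint from $K_{k}$, let $\nu_{k}$ be the intersection number of $\psi f\gamma$ with the ray $\{\varepsilon/2\}\times(-\infty,k\varepsilon]$. Two such rungs can be closed up to a loop using the left edge and $\omega$, on which $rf\neq\varepsilon/2$. The image of this loop has winding number zero about $z_{k}$, because $f$ does not sweep $(K_{k},\rho_{k})$. So $\nu_{k}$ is independent of the rung. For $k<k_{0}$, the set $A_{k}'$ contains $K_{k}$, $K_{k+1}$ and the preimage of the segment $[z_{k},z_{k+1}]$. Computing with $\gamma_{k}$ therefore gives $\nu_{k}=\nu_{k+1}$. But $|u|\leq1$ implies $\nu_{-k_{0}}=0$ and $\nu_{k_{0}}=\pm1$. This proves the claim.

Repeat the construction with each nonempty $A_{k}$ in place of $A$ and a second coordinate in place of $u$, and continue through all $n+1$ coordinates. Let $\mathcal{K}$ consist of all the markers used. Each of the finitely many final sets lies within $2(n+1)\varepsilon$ of $A$, and each coordinate varies on it by at most $(6+4n)\varepsilon$. For small $\varepsilon$ these sets have diameter less than $\eta$. Form $P$ by choosing a point from each nonempty one.
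\end{proof}

\begin{lemma}\label{race}
Let $(K,\rho,U)$ be a site, let $W\supseteq\overline{U}$ be open, and let $\eta>0$. There are a finite family $\mathcal{K}$ of markers supported in $W$ and a finite set $P\subseteq W$ with the following property. Suppose that $f$ and $g$ carry the left edge outside $W$ and collide at the site. Then, during some interval, one of them sweeps a member of $\mathcal{K}$ and the other occupies $B(y,\eta)$ for some $y\in P$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{linger} to $\overline{U}$, $W$ and $\eta/2$, and add $(K,\rho)$ to the resulting family. By Lemma \ref{both} there is an interval $[a,b]$ during which both maps occupy $U$ and one of them sweeps $(K,\rho)$. Consider the infimum of those $\tau\in[a,b]$ for which $f$ or $g$ sweeps a member of $\mathcal{K}$ during $[a,\tau]$. Near it we find $\tau_{1}<\tau_{2}$ in $[a,b]$, as close together as we please, such that neither map does so during $[a,\tau_{1}]$ and one of them, say $f$, does so during $[a,\tau_{2}]$.

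By Lemma \ref{linger}, $g$ occupies some $B(y,\eta/2)$ during $[a,\tau_{1}]$. Extend the vertical path by a straight segment. If $\tau_{2}-\tau_{1}$ is small, uniform continuity shows that $g$ occupies $B(y,\eta)$ during $[a,\tau_{2}]$.
\end{proof}

\subsection{Blocks and finger maps}

A \emph{block} is a compact connected PL $n$-submanifold of $M$ with nonempty connected boundary. The next lemma uses a knot and a suitably complicated arc to keep certain boundary loops from contracting. Knotted arcs serve a similar purpose in dimension three; see, for example, \cite{My}.

\begin{lemma}\label{lock}
Let $L$ be a block and $C\subseteq\partial L$ a PL $(n-1)$-ball. Then $L$ is a union of blocks $V$ and $R$ such that:
\begin{enumerate}
\item[a)] $R\cap\partial L=C$, $V\cap R=\partial R-\inte C$, and $V$ lies in a collar of $\partial L$.

\item[b)] Let $q:R\to C$ be a retraction, extended by the identity over $\partial L$, and let $E_{0}\subseteq M$ be a compact connected polyhedron with $E_{0}\cap L=\partial L$. If a loop $\gamma$ in $\partial V$ contracts in $E_{0}\cup V$, then $q\gamma$ contracts in $E_{0}$.
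\end{enumerate}
\end{lemma}

\begin{proof}
Any two choices of $C$ are ambient isotopic, so it is enough to treat one. Take a collar $\partial L\times[0,1]$ of $\partial L=\partial L\times\{0\}$, and let $L^{-}$ be the closure of the rest of $L$. Let $B_{0}=C^{+}\times[0,1]$, where $C^{+}$ is an $(n-1)$-ball in $\partial L$. In $\inte B_{0}$ choose a knotted $(n-2)$-sphere with neighborhood $N\cong S^{n-2}\times B^{2}$ such that $G=\pi_{1}(B_{0}-\inte N)$ is nonabelian. An iterated spin of the trefoil will do. Since $\partial B_{0}$ is simply connected, a path in $B_{0}-\inte N$ with both ends on $\partial B_{0}$ determines an element of $G$.

Choose a properly embedded arc $b$ in $B_{0}-\inte N$ from $\inte C^{+}\times\{1\}$ to $\partial N$. It determines a meridian $\mu\in G$. Choose $w\in G-\langle\mu\rangle$, and a properly embedded arc $a$, disjoint from $b$, that runs from $\inte C^{+}\times\{0\}$ to $\inte C^{+}\times\{1\}$ and represents $w$. Let $R$ be the union of $L^{-}$, $N$ and thin $1$-handles along $a$ and $b$. Put $V=\overline{L-R}$ and $C=R\cap\partial L$. Then a) holds.

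Since $n\geq4$, adding the two handles to $\partial V$ or to $E_{0}\cup V$ does not change its fundamental group. Writing $\Gamma=\pi_{1}(E_{0})$, we obtain
\[
\pi_{1}(\partial V)=\pi_{1}(\partial L)\ast\pi_{1}(\partial L^{-})\ast\pi_{1}(\partial N),
\qquad \pi_{1}(E_{0}\cup V)=\Gamma\ast G.
\]
Inclusion carries the first of the three factors into $\Gamma$, and the other two into $\Gamma'=w(\Gamma\ast\langle\mu\rangle)w^{-1}$. Because $w\notin\langle\mu\rangle$, the reduced form of each nontrivial element of $\Gamma'$ begins and ends with a nontrivial element of $G$. Hence $\Gamma$ and $\Gamma'$ generate their free product. The composition
\[
\pi_{1}(\partial V)\longrightarrow\Gamma\ast\Gamma'\longrightarrow\Gamma,
\]
in which the second map kills $\Gamma'$, is induced by inclusion on the first factor and is trivial on the other two. So it is $q_{\ast}$, and b) follows.
\end{proof}

Let $0<\delta<1$. A \emph{finger system of mesh $\delta$} consists of
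\begin{itemize}
\item finitely many disjoint blocks $L_{i}$, each contained in a closed round ball $B_{i}$ of diameter $\delta$, and
\item disjoint PL cells $F_{i}=B^{n-1}\times[0,1]$ in $M$, where $F_{i}$ meets $\bigcup_{j}L_{j}$ exactly in $C_{i}=B^{n-1}\times\{0\}\subseteq\partial L_{i}$, and each \emph{slice} $B^{n-1}\times\{s\}$ has diameter at most $\delta$.
\end{itemize}
The fingers $F_{i}$ may be long, and the balls $B_{i}$ may overlap.

Write $L_{i}=V_{i}\cup R_{i}$ as in Lemma \ref{lock}, with retraction $q_{i}$, and put $T_{i}=R_{i}\cup F_{i}$. Let $(\beta_{i},\sigma_{i}):T_{i}\to B^{n-1}\times[0,1]$ be the retraction onto $F_{i}$ that equals $q_{i}$ on $R_{i}$. Choose a collar $\partial T_{i}\times[0,1]$ of $\partial T_{i}=\partial T_{i}\times\{0\}$ in $T_{i}$. Define $\lambda_{i}:L_{i}\cup F_{i}\to[0,1]$ by
\[
\lambda_{i}(x,r)=\max\{\sigma_{i}(x),r\}
\]
on this collar, by $\lambda_{i}=1$ on the rest of $T_{i}$, and by $\lambda_{i}=0$ on $V_{i}$. This function is continuous, and it agrees with $\sigma_{i}$ on $\partial T_{i}$.

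The \emph{finger map} $\Phi:M\to M$ of the system is defined as follows. On $T_{i}$ it is $(\beta_{i},\lambda_{i}):T_{i}\to F_{i}$. On $V_{i}$ it is any map into $B_{i}$ that extends $q_{i}|\partial V_{i}$. Elsewhere it is the identity. Thus $\Phi$ draws the inside of $R_{i}$ out along the whole length of $F_{i}$. Part b) below is an approximate form of monotonicity; compare the constructions of monotone maps in \cite{Wa}.

\begin{lemma}\label{finger}
Let $\Phi$ be the finger map of a system of mesh $\delta$.
\begin{enumerate}
\item[a)] There is a homotopy from the identity to $\Phi$, each nonconstant track of which lies in some $B_{i}\cup F_{i}$. In particular, $\Phi$ is surjective.

\item[b)] If $\eta\geq2\delta$, then for each $y\in M$ the set $\Phi^{-1}(B(y,\eta))$ lies in a single component of $\Phi^{-1}(B(y,2\eta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each $T_{i}$, deform $\lambda_{i}$ linearly to $\sigma_{i}$. The resulting map is the identity off the interiors of the blocks and carries $L_{i}$ into $B_{i}$. The geodesic homotopy completes the proof of a).

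Let $E_{\ast}=M-\bigcup_{i}\inte(L_{i}\cup F_{i})$, on which $\Phi$ is the identity. We show that each point is joined to $E_{\ast}$ by a path whose image under $\Phi$ has diameter at most $\delta$. For a point of $V_{i}$, use a path in $V_{i}$. Any other point outside $E_{\ast}$ lies in some $\lambda_{i}^{-1}(s)$ with $s>0$, and $\Phi$ carries this set into a slice. For $s<1$ it is the subset
\[
(\{\sigma_{i}\leq s\}\times\{s\})\cup(\{\sigma_{i}=s\}\times[0,s])
\]
of $\partial T_{i}\times[0,1]$. For $s=1$ it also includes the rest of $T_{i}$ beyond the collar. In either case it is path connected and meets $E_{\ast}$.

It remains to join two points of $E_{\ast}\cap B(y,\eta+\delta)$ within $E_{\ast}\cap B(y,\eta+2\delta)$. Begin with a PL path in $B(y,\eta+\delta)$. Regard $L_{i}$ as the slice of $L_{i}\cup F_{i}$ with parameter $0$. A passage of the path through $L_{i}\cup F_{i}$ meets an interval of slices, and the part of $\partial(L_{i}\cup F_{i})$ in those slices is path connected. Reroute the passage through that part, which lies within $\delta$ of it.
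\end{proof}

\begin{lemma}\label{transfer}
Let $(K,\rho)$ be a marker, and let $Z\subseteq\inte K$ be obtained by applying Lemma \ref{extension} to $\rho$. Let $\Phi$ be the finger map of a system of mesh $\delta<d(Z,M-\inte K)$ with $Z\subseteq\bigcup_{i}\inte L_{i}$. Suppose that an open set $B$ contains a slice of $F_{i}$ whenever $B_{i}$ meets $Z$. Then there is a marker $(K',\rho')$ with $\Phi(K')\subseteq B$ such that, for all $f$ and $J$,
\[
\Phi f\text{ sweeps }(K,\rho)\text{ during }J\quad\Longrightarrow\quad f\text{ sweeps }(K',\rho')\text{ during }J.
\]
\end{lemma}

\begin{proof}
Let $\Theta=\{i\mid B_{i}\cap Z\neq\varnothing\}$. The polyhedra
\[
E_{0}=M-\bigcup_{i\in\Theta}\inte L_{i}\qquad\text{and}\qquad E=M-\bigcup_{i\in\Theta}\inte T_{i}
\]
are connected, since the $\partial L_{i}$ and $\partial T_{i}$ are. For $i\in\Theta$ choose $0<s_{i}<s_{i}'<1$ so that $B$ contains the slices of $F_{i}$ with parameter in $[s_{i},s_{i}']$. Put
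\[
K'=\bigcup_{i\in\Theta}\lambda_{i}^{-1}[s_{i},s_{i}'].
\]
Then $\Phi(K')\subseteq B$. Define $\rho':M-\inte K'\to E$ by restricting the following map. On $E$ it is the identity. On $T_{i}\cap\lambda_{i}^{-1}[0,s_{i}]$ it is the collar projection to $\partial T_{i}$. The set $\lambda_{i}^{-1}[s_{i}',1]$ meets $E$ in the $(n-1)$-ball $\partial T_{i}\cap\{\sigma_{i}\geq s_{i}'\}$, and on this set we use a retraction onto that ball.

Let $\widehat{\rho}$ be the extension of $\iota\rho$ over $M-Z$, and let $A=M-\bigcup_{i\in\Theta}\inte V_{i}$. The set $Z$ misses every finger, every $\partial L_{i}$, and every $B_{i}$ with $i\notin\Theta$. So it misses $\Phi(A)$, and $\varphi=\widehat{\rho}\,\Phi$ is defined on $A$.

\begin{claim}
If $i\in\Theta$ and a loop $\gamma$ in $\partial V_{i}$ contracts in $E$, then $\varphi\gamma$ is null-homotopic.
\end{claim}

Indeed, $E\subseteq E_{0}\cup\bigcup_{j\in\Theta}V_{j}$. Projecting $V_{j}$ to $\partial L_{j}$ along the collar for each $j\neq i$, we see that $\gamma$ contracts in $E_{0}\cup V_{i}$. By Lemma \ref{lock}, $\Phi\gamma=q_{i}\gamma$ contracts in $E_{0}$. Since $E_{0}$ misses $Z$, the claim follows.

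Now suppose that $\Phi f$ sweeps $(K,\rho)$ during $J$. By (R3) there is a PL disk $\Delta\subseteq Q_{J}$ with $\Phi f|\partial\Delta$ essential. For $i\in\Theta$ we have $\Phi(V_{i})\subseteq B_{i}\subseteq K$, so $f(\partial\Delta)\subseteq A$. Since $\iota$ is $\pi_{1}$-injective, $\varphi f|\partial\Delta$ is not null-homotopic.

Enlarge $A$ to an open set $A^{+}$ by adding a half-open collar of $\partial V_{i}$ in $V_{i}$ for each $i\in\Theta$, and let $r:A^{+}\to A$ be the collar retraction. Choose a compact PL surface in $\Delta\cap f^{-1}(A^{+})$ that is a neighborhood of $\Delta\cap f^{-1}(A)$ in $\Delta$. Its component containing $\partial\Delta$ is a disk with holes, and $f$ carries the boundary of each hole into $A^{+}\cap\inte V_{i}$ for some $i\in\Theta$. If all of these loops contracted in $E$, the claim would allow us to extend $\varphi rf$ over the holes, and $\varphi f|\partial\Delta$ would be null-homotopic. So one of them does not contract in $E$. It misses $K'$ and is fixed by $\rho'$, so it is essential for $(K',\rho')$.
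\end{proof}

\subsection{Main Step: Refining a family of sites}

The order of the quantifiers in the next statement is important. The new sites can be made as small as we wish without reducing the distance $\zeta$ between the two disks.

\begin{proposition}\label{step}
Let $\mathcal{S}$ be a finite family of sites $S=(K_{S},\rho_{S},U_{S})$, with open sets $W_{S}\supseteq\overline{U}_{S}$. Let $(e,h):D\to M\times\R$ be generic, and let $\varepsilon>0$. Then there is $\zeta>0$ such that, for every $\eta>0$, there are a map $\Phi:M\to M$ and a finite family $\mathcal{S}'$ of sites with the following properties.
\begin{enumerate}
\item There is a homotopy from the identity to $\Phi$, each nonconstant track of which lies in $\bigcup\{W_{S}\mid x\in W_{S}\}$ for some point $x$.

\item For each $(K',\rho',U')\in\mathcal{S}'$, the set $\Phi(\overline{U'})$ has diameter at most $4\eta$ and lies in some $W_{S}$.

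\item If $\Phi f$ and $\Phi g$ carry the left edge outside every $W_{S}$ and collide at a site of $\mathcal{S}$, then $f$ and $g$ collide at a site of $\mathcal{S}'$.

\item There is a map $h':D\to\R$ with $|h'-h|<\varepsilon$ such that the images of $D_{1}$ and $D_{2}$ under $(\Phi e,h')$ are at least $\zeta$ apart.
\end{enumerate}
\end{proposition}

To obtain (4), we reserve in advance two disjoint regions of $M\times\R$, each of which gives access to every point of $M$.

\begin{lemma}\label{networks}
Let $(e,h)$ be generic and $\varepsilon>0$. There are open sets $O_{1},O_{2}\subseteq M\times\R$ with disjoint compact closures such that $(e,h)(D_{a})\subseteq O_{a}$ for $a=1,2$, and the following holds. For each $z\in D_{a}$ and each path $c$ in $M$ starting at $e(z)$, there is a path $(\alpha,\tau)$ in $O_{a}$ starting at $(e(z),h(z))$ such that $\alpha$ ends at $c(1)$, $\alpha$ lies in the $\varepsilon$-neighborhood of the image of $c$, and $|\tau-h(z)|<\varepsilon$.
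\end{lemma}

\begin{proof}
Put $\varepsilon'=\varepsilon/10$. A \emph{plate} is a set $B\times\{t\}$, where $B$ is a small closed round ball in $M$ of diameter less than $\varepsilon'$. Each line $\{x\}\times\R$ meets $(e,h)(D)$ in a finite set. So, by compactness, there are finite families $\mathcal{P}_{1}$ and $\mathcal{P}_{2}$ of plates missing $(e,h)(D)$ such that, for each $(x,t)\in M\times h(D)$, each family has a plate containing a point $(x,t')$ with $|t'-t|<\varepsilon'$. Perturb the heights to make all the plates disjoint.

Triangulate $D$ so that the image of each triangle under $(e,h)$ has diameter less than $\varepsilon'$. The \emph{pieces of color $a$} are the plates of $\mathcal{P}_{a}$ and the images of the triangles of $D_{a}$. Whenever two pieces of the same color are less than $4\varepsilon'$ apart, join them by a path of diameter less than $8\varepsilon'$ that misses all pieces and paths of the other color. To do so, start with a geodesic, take it around the rim of each plate of the other color that it meets, and then use general position in dimension $n+1\geq5$. Let $O_{a}$ be a small neighborhood of the union of the pieces and paths of color $a$.

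Given $z$ and $c$, choose points $x_{0}=c(0),\dots,x_{m}=c(1)$ along $c$, with consecutive points less than $\varepsilon'$ apart. For each $k$ choose a plate of $\mathcal{P}_{a}$ containing a point $(x_{k},t_{k})$ with $|t_{k}-h(z)|<\varepsilon'$. Start at $(e(z),h(z))$, and travel through its triangle, these plates and the connecting paths to $(x_{m},t_{m})$. Every point of this route is less than $10\varepsilon'$ from some $(x_{k},h(z))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Decrease $\varepsilon$ so that each $W_{S}$ contains the closed $3\varepsilon$-neighborhood of $U_{S}$. Let $W_{S}'$ be the open $\varepsilon$-neighborhood of $U_{S}$; it is connected. Take $O_{1}$ and $O_{2}$ from Lemma \ref{networks}, and let $\zeta$ be the distance between them.

Given $\eta$, we may assume $\eta<\varepsilon$. Apply Lemma \ref{race} to each $S$ and $W_{S}'$ to obtain $\mathcal{K}_{S}$ and $P_{S}$. For each marker $\kappa$ in any $\mathcal{K}_{S}$, Lemma \ref{extension} gives a compact set $Z_{\kappa}$ in the interior of its support. Choose these sets to miss the multiple points of $e$. Their union $Z$ is compact and totally disconnected, by the sum theorem for dimension zero.

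\smallskip
\emph{Choosing the routes.} For $x\in Z$, let $\mathcal{S}(x)=\{S\mid x\in W_{S}'\}$; this is nonempty. Choose a path $\alpha_{x}$ that starts at $x$, passes through every point of $P_{S}$ for every $S\in\mathcal{S}(x)$, and stays in the $\varepsilon$-neighborhood of $\bigcup_{S\in\mathcal{S}(x)}W_{S}'$. If $x=e(z)$ with $z\in D_{a}$, we also require a function $\tau_{x}$ such that
\[
(\alpha_{x},\tau_{x})\text{ is a path in }O_{a},\qquad \tau_{x}(0)=h(z),\qquad|\tau_{x}-h(z)|<\varepsilon.
\]
This is possible by Lemma \ref{networks}: go out to each required point in turn, and return by the same route.

Choose $0<\delta_{x}<\eta$ and an open neighborhood $N_{x}$ of $x$, of diameter less than $\delta_{x}/4$, so that:
\begin{enumerate}
\item[i)] $N_{x}$ misses the supports of the markers in $\mathcal{K}_{S}$ for all $S\notin\mathcal{S}(x)$;
\item[ii)] if $x\notin e(D)$, then $N_{x}$ misses $e(D)$;
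\item[iii)] if $x=e(z)$ with $z\in D_{a}$, then $O_{a}$ contains the $\delta_{x}$-neighborhood of the path $(\alpha_{x},\tau_{x})$, the set $e^{-1}(N_{x})$ lies in $D_{a}$, and $|h-h(z)|<\delta_{x}$ on that set.
\end{enumerate}
For iii) we use the fact that $z$ is the only preimage of $x$. Retain finitely many of the $N_{x}$ that cover $Z$.

\smallskip
\emph{Choosing the finger system.} Take $0<\delta<1$ smaller than each retained $\delta_{x}/4$, and smaller than the distance from each $Z_{\kappa}$ to the complement of the interior of the support of $\kappa$. Require also that the $\delta$-ball about each point of $Z$ lie in a retained $N_{x}$.

Choose a compact PL manifold neighborhood of $Z$ whose components meet $Z$ and have diameter less than $\delta/2$. Each component lies in a ball of radius $\delta/2$ about a point of $Z$. Add to it all of its complementary domains except the one containing the exterior of that ball. The resulting sets are pairwise disjoint or nested; keep the maximal ones. Each is connected with connected complement in the sphere, and so has connected boundary. We now have disjoint blocks $L_{i}$ whose interiors cover $Z$, closed balls $B_{i}\supseteq L_{i}$ of diameter $\delta$, and points $x(i)$ with $B_{i}\subseteq N_{x(i)}$.

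For $x=x(i)$, take a PL path within $\delta_{x}/4$ of $\alpha_{x}$ that starts at a point of $\partial L_{i}-e(D)$. Reroute its passages through blocks along their boundaries, which moves it by at most $\delta$. Then push it slightly off the blocks, except at its initial point. Since $n\geq4$, general position makes these paths into disjoint arcs that miss $e(D)$. Thicken them to obtain a finger system of mesh $\delta$ in which $F_{i}$ misses $e(D)$ and
\begin{equation}\label{slices}
\text{the slice of }F_{i}\text{ with parameter }s\text{ lies in }B(\alpha_{x(i)}(s),\delta_{x(i)}).
\end{equation}
Let $\Phi$ be its finger map.

\smallskip
\emph{Properties (1)--(3).} We have $B_{i}\cup F_{i}\subseteq\bigcup\{W_{S}\mid S\in\mathcal{S}(x(i))\}$, so (1) follows from Lemma \ref{finger}.

Let $S\in\mathcal{S}$, $\kappa\in\mathcal{K}_{S}$ and $y\in P_{S}$. If $B_{i}$ meets $Z_{\kappa}$, then $S\in\mathcal{S}(x(i))$ by i). So $\alpha_{x(i)}$ passes through $y$, and $B(y,\eta)$ contains a slice of $F_{i}$. Lemma \ref{transfer} therefore gives a marker $(K',\rho')$ with $\Phi(K')\subseteq B(y,\eta)$. By Lemma \ref{finger}, one component $U'$ of $\Phi^{-1}(B(y,2\eta))$ contains $\Phi^{-1}(B(y,\eta))$. Let $\mathcal{S}'$ consist of the sites $(K',\rho',U')$ obtained from all choices of $S$, $\kappa$ and $y$. Then (2) holds.

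Suppose that $\Phi f$ and $\Phi g$ are as in (3) and collide at $S$. By Lemma \ref{race}, after possibly interchanging $f$ and $g$, there is an interval during which $\Phi f$ sweeps some $\kappa\in\mathcal{K}_{S}$ and $\Phi g$ occupies some $B(y,\eta)$ with $y\in P_{S}$. During the same interval $f$ sweeps the corresponding $(K',\rho')$ and $g$ occupies $U'$. This proves (3).

\smallskip
\emph{Property (4).} If $e(z')\in L_{i}$, put $x=x(i)$ and $s=\lambda_{i}(e(z'))$. By ii), $x=e(z)$ for some $z$. Define
\[
h'(z')=h(z')+\tau_{x}(s)-h(z).
\]
Elsewhere put $h'=h$. This is continuous, because $e(D)$ misses $C_{i}$ and $\lambda_{i}$ vanishes on $\partial L_{i}-C_{i}$. Also $|h'-h|<\varepsilon$.

Let $z'\in D_{a}$. If $e(z')$ is in no block, then $(\Phi e,h')(z')=(e,h)(z')\in O_{a}$. Otherwise, with the notation above, $z\in D_{a}$ by iii), and $\Phi e(z')$ is within $\delta_{x}$ of $\alpha_{x}(s)$. The latter follows from (\ref{slices}) if $e(z')\in R_{i}$, and from $\Phi(V_{i})\subseteq N_{x}$ if $e(z')\in V_{i}$. Moreover
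\[
|h'(z')-\tau_{x}(s)|=|h(z')-h(z)|<\delta_{x}.
\]
By iii), we again have $(\Phi e,h')(z')\in O_{a}$. This proves (4).
\end{proof}

\subsection{Passing to the limit}

Let $v:M\to\R^{2}$ be projection to the first two coordinates, and let $H=\{|v|<1/2\}$. Let $\mathcal{S}_{0}$ consist of the single site
\[
K_{0}=\{|v|\leq1/8\},\qquad\rho_{0}=v/|v|,\qquad U_{0}=\{|v|<1/4\}.
\]
Choose generic maps $(e_{j},h_{j})$, $j\geq1$, such that each tail of the sequence is dense in the space of maps $D\to M\times\R$.

We construct maps $\Phi_{j}:M\to M$, finite families of sites $\mathcal{S}_{j}$, and numbers $\theta_{j}>0$, starting with $\theta_{0}=1$. Write $p_{i,j}=\Phi_{i+1}\circ\cdots\circ\Phi_{j}$, with $p_{i,i}$ the identity. The inductive requirement is that each site $(K,\rho,U)\in\mathcal{S}_{j}$ satisfy
\begin{equation}\label{small}
\overline{U}\subseteq H\qquad\text{and}\qquad\diam p_{i,j}(\overline{U})<\theta_{j}\quad\text{for }0\leq i<j.
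\end{equation}

Given $\mathcal{S}_{j-1}$, choose open sets $W_{S}$ with $\overline{U}_{S}\subseteq W_{S}\subseteq H$ and $\diam p_{i,j-1}(W_{S})<\theta_{j-1}$ for $i<j-1$. Apply Proposition \ref{step} with $(e_{j},h_{j})$ and $\varepsilon=1/j$ to obtain $\zeta_{j}$. Choose
\[
0<\theta_{j}<\min\{\theta_{j-1}/2,\ \zeta_{j}/8\}.
\]
Then choose $\eta$ so that each $p_{i,j-1}$, $i\leq j-1$, carries sets of diameter at most $4\eta$ to sets of diameter less than $\theta_{j}$. The proposition now provides $\Phi_{j}$, $\mathcal{S}_{j}$, a function $h_{j}'$, and a homotopy $\Psi_{j}$ from the identity to $\Phi_{j}$. By (1), $\Phi_{j}$ is the identity off $H$ and carries $H$ into $H$. So (\ref{small}) follows from (2). Property (1) also gives:
\begin{equation}\label{tracks}
\text{each track of }p_{i,j-1}\Psi_{j}\text{ has diameter less than }2\theta_{j-1}\qquad(i<j-1).
\end{equation}

Let $X$ be the inverse limit of
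\[
M\overset{\Phi_{1}}{\longleftarrow}M\overset{\Phi_{2}}{\longleftarrow}M\overset{\Phi_{3}}{\longleftarrow}\cdots,
\]
with projections $p_{i}:X\to M$ for $i\geq0$. It is a compact metrizable space of dimension at most $n$. By (\ref{tracks}), the maps $p_{i,j}$ converge uniformly as $j\to\infty$ to a surjection $\pi_{i}:M\to M$, and
\begin{equation}\label{close}
d(\pi_{i},p_{i,j})\leq4\theta_{j}\qquad(i<j).
\end{equation}
Since $\Phi_{i}\pi_{i}=\pi_{i-1}$, there is a map $\pi:M\to X$ with $p_{i}\pi=\pi_{i}$ for all $i$. The next three propositions complete the proof of Theorem \ref{main}.

\begin{proposition}
The map $\pi$ is cell-like, and so $X$ is an $n$-dimensional ANR.
\end{proposition}

\begin{proof}
Let $x=(x_{i})\in X$. The set $C=\pi^{-1}(x)$ is the intersection of the nested nonempty compact sets $\pi_{i}^{-1}(x_{i})$, so it is nonempty. Given an open neighborhood $N$ of $C$, choose $i$ and then $j>i$ so that $N$ contains the compact set
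\[
C^{+}=\{z\in M\mid d(\pi_{i}(z),x_{i})\leq12\theta_{j}\}.
\]
For $m>j$, the homotopies $p_{j,k-1}\Psi_{k}$ with $j<k\leq m$ combine to give a homotopy from the identity to $p_{j,m}$. By (\ref{tracks}), the image of each of its tracks under $p_{i,j}$ has diameter at most $4\theta_{j}$. By (\ref{close}), the image under $\pi_{i}$ has diameter at most $12\theta_{j}$. So this homotopy moves $C$ within $C^{+}$.

As $m\to\infty$, the sets $p_{j,m}(C)$ converge to the point $\pi_{j}(C)=\{x_{j}\}$, which therefore lies in $C^{+}$. For large $m$ they lie in a ball contained in $N$. Thus $C$ contracts in $N$. The last assertion follows from Theorem \ref{celllike}.
\end{proof}

\begin{proposition}
The space $X\times\R$ is homeomorphic to $M\times\R$.
\end{proposition}

\begin{proof}
By (\ref{close}), the map $(\pi_{j-1}e_{j},h_{j}')$ is within $4\theta_{j}<\zeta_{j}/2$ of $(\Phi_{j}e_{j},h_{j}')$. So it carries $D_{1}$ and $D_{2}$ to disjoint sets. Since $\pi_{j-1}=p_{j-1}\pi$, the same is true of $(\pi e_{j},h_{j}'):D\to X\times\R$.

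By Theorem \ref{celllike}, any map $D\to X\times\R$ can be approximated by maps $(\pi e_{j},h_{j})$ with $j$ arbitrarily large, and $|h_{j}'-h_{j}|<1/j$. Hence $X\times\R$ has the disjoint disks property. Apply Theorem \ref{edwards} to $\pi\times\mathrm{id}_{\R}$.
\end{proof}

\begin{proposition}\label{failure}
The space $X$ does not have the disjoint homotopies property.
\end{proposition}

\begin{proof}
Let $f_{0}:Q\to M$ carry $\partial Q$ once around the circle $\{|v|=1\}$, and let $c$ be a path in $M$ from a point outside $\overline{H}$ to a point of $\pi_{0}^{-1}(U_{0})$. Put $f=\pi f_{0}$ and $g(s,t)=\pi c(s)$. Since $\pi_{0}$ is the identity off $H$, the loop $p_{0}f|\partial Q$ is essential for $(K_{0},\rho_{0})$. Also $p_{0}g(\{1\}\times I)\subseteq U_{0}$, and both $p_{0}f$ and $p_{0}g$ carry the left edge outside $\overline{H}$.

These conditions persist for all $f'$ and $g'$ sufficiently close to $f$ and $g$. So $p_{0}f'$ and $p_{0}g'$ collide at the site of $\mathcal{S}_{0}$. Because each $\Phi_{j}$ carries $H$ into $H$, all of the maps $p_{j}f'$ and $p_{j}g'$ carry the left edge outside $H$. By Proposition \ref{step}(3) and induction, $p_{j}f'$ and $p_{j}g'$ collide at a site of $\mathcal{S}_{j}$ for every $j$. By (\ref{near}) and (\ref{small}), there are $s_{j},s_{j}',t_{j}\in I$ with
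\[
d\bigl(p_{i}f'(s_{j},t_{j}),\,p_{i}g'(s_{j}',t_{j})\bigr)<\theta_{j}\qquad\text{for all }i<j.
\]
If $(s,s',t)$ is a limit point of these triples, then $f'(s,t)=g'(s',t)$.
\end{proof}

\section{Closing comments}

Since $X$ is a codimension one manifold factor, it has the disjoint path concordances property of \cite{DH1} and the disjoint topographies property of \cite{HR1}. So neither of those properties implies the disjoint homotopies property. On the other hand, the disjoint arc-disk property, the plentiful $2$-manifolds property and the $0$-stitched disks property each imply the disjoint homotopies property for the spaces considered here; see \cite[\S5.2]{HR2}. Thus $X$ has none of the three.

The map $\pi$ is one-to-one over the image of $M-\overline{H}$. Delete a point of $M-\overline{H}$ that misses the images of $f_{0}$ and $c$ in the proof of Proposition \ref{failure}; such a point exists when those maps are smooth. This gives a cell-like decomposition $\mathcal{G}$ of $\R^{n}$ such that $(\R^{n}/\mathcal{G})\times\R$ is homeomorphic to $\R^{n+1}$, while $\R^{n}/\mathcal{G}$ lacks the disjoint homotopies property.

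We have not arranged that the point preimages of $\pi$ be cellular. Also, our result concerns how manifold factors can be recognized. It does not address the generalized R.~L.~Moore problem of whether every finite-dimensional cell-like image of a manifold is such a factor.

\end{document}
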